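\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{notation}[defi]{Notation}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{question}[defi]{Question}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}

\title{Nilpotent blocks of arbitrary profinite groups and their extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
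\maketitle

\begin{abstract}
We attach a pro-fusion system to every block of a profinite group and prove Puig's theorem on nilpotent blocks, in its source algebra form, with no hypothesis on the group or the defect group. We then prove the K\"ulshammer--Puig theorem for arbitrary closed normal subgroups, and show that all blocks with infinite dihedral defect group have the same source algebra.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\OO$ be either $k$ or a complete discrete valuation ring of characteristic $0$ with residue field $k$. A block of a finite group has a defect group $D$ and a fusion system on $D$. Following Brou\'e and Puig \cite{BP}, it is called nilpotent if all of this fusion is induced by $D$. Puig \cite{Puig88} determined the source algebras of nilpotent blocks, and showed in particular that such a block is a matrix algebra over $\OO D$. K\"ulshammer and Puig \cite{KP} extended this to the blocks lying over a nilpotent block of a normal subgroup. Their result is one of the basic reduction tools of the subject.

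Franquiz Flores and MacQuarrie introduced defect groups for blocks of profinite groups \cite{FM} and treated the procyclic case \cite{FMcyclic}. Eisele, Franquiz Flores and MacQuarrie \cite{EFM} constructed a pro-fusion system, in the sense of Stancu and Symonds \cite{SS}, for blocks with countably based defect group. They proved that a nilpotent block of $k\db G$ is Morita equivalent to $k\db D$ provided that $D$ is topologically finitely generated. They deduced that every block whose defect group is the infinite dihedral pro-$2$ group $D_{2^\infty}$ is Morita equivalent to $k\db{D_{2^\infty}}$. More recently, Eisele and MacQuarrie \cite{EM} showed that blocks with finitely generated defect group are blocks of virtually pro-$p$ groups, and classified those with defect group $\Z_p^n$.

In this paper we remove the finiteness hypotheses from the theory of nilpotent blocks. The first task is to define nilpotency in general. We use pairs $(P,e)$, where $P$ is a closed pro-$p$ subgroup and $e$ is a block of $k\db{C_G(P)}$, and show that they give a pro-saturated pro-fusion system for every block of every profinite group (Theorem~\ref{thm fusion}). This answers Questions~7.1 and~7.2 of \cite{EFM}. Our main result is then the following.

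\begin{thm}[see Theorem~\ref{thm puig}]\label{intro puig}
Let $G$ be a profinite group and let $B$ be a block of $\OO\db G$ with defect group $D$ and source algebra $A$. Then $B$ is nilpotent if and only if
\[ A\cong \End_\OO(V)\otimes_\OO\OO\db D \]
as interior $D$-algebras, for an indecomposable endopermutation lattice $V$ of full vertex for some finite quotient of $D$. In that case $B\cong\Mat_n(\OO\db D)$ for some integer $n$.
\end{thm}

The proof in \cite{EFM} recognizes a basic algebra from its finite-dimensional quotients, and needs its quiver to be finite. We instead find a corner of $\End_\OO(V^*)\otimes A$ for which the structure map from $\OO\db D$ is bijective. This is a statement about one given map, so it can be checked in finite quotients, whatever the size of $D$. The same corner is the starting point for a more general theorem.

\begin{thm}[see Theorem~\ref{thm KP}]\label{intro KP}
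Let $H$ be a closed normal subgroup of a profinite group $G$, and let $c$ be a $G$-stable nilpotent block of $\OO\db H$ with defect group $Q$. There are an extension of profinite groups $1\to Q\to L\to G/H\to1$, a $k^\times$-valued $2$-cocycle $\alpha$ of a finite quotient of $G/H$, and an integer $n$, such that
\[ \OO\db Gc\cong\Mat_n(\OO_\alpha\db L). \]
\end{thm}

Here $H$ need not be open. One consequence is a description of all blocks with normal defect group (Corollary~\ref{cor normal}). We also strengthen the dihedral theorem of \cite{EFM} from a Morita equivalence over $k$ to an isomorphism of source algebras over $\OO$.

\begin{thm}[see Theorem~\ref{thm dihedral}]\label{intro dihedral}
Every block of a profinite group with defect group $D_{2^\infty}$ has source algebra $\OO\db{D_{2^\infty}}$.
\end{thm}

Theorem~\ref{intro dihedral} uses the classification of finite simple groups, through \cite{CEKL}; our other results do not. In Section~\ref{section examples} we show that the source algebra in Theorem~\ref{intro puig} cannot be replaced by the block algebra: for every $p$ there is a non-nilpotent block with defect group $D$ that is isomorphic to $\Mat_n(\OO\db D)$. For finite groups this is impossible when $\OO$ has characteristic $0$ \cite[Theorem~8.2]{Puig99}.

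\section{Preliminaries}

Throughout, $G$ is a profinite group, subgroups of profinite groups are closed, and ${}^gx=gxg^{-1}$. The letters $M$ and $N$ denote open normal subgroups of $G$. A statement holds \emph{for small $M$} if it holds for all $M$ contained in some fixed open normal subgroup. A subscript $M$ denotes the image modulo $M$ of a subgroup, an element or an algebra; for instance $G_M=G/M$. Tensor products are over $\OO$, and $\mm=J(\OO)$. We use the canonical decomposition $\OO^\times=k^\times\times(1+\mm)$.

\subsection{Pseudocompact algebras}

We refer to \cite{Brumer} and \cite[Chapter~IV]{Gabriel} for the following facts. In a pseudocompact algebra, $1$ is a convergent sum of orthogonal primitive idempotents. A continuous surjection sends a primitive idempotent to a primitive idempotent or to zero, and primitive idempotents lift along it. Primitivity and conjugacy of idempotents can be tested modulo any closed ideal contained in the radical. Finally, exactness of inverse limits gives:
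\begin{itemize}
\item[(LC)] If $\pi$ is a continuous map from a pseudocompact $\OO$-module to one of finite length, and $\mathcal U$ is a downward directed family of closed submodules of the domain, then $\pi(\bigcap_{U\in\mathcal U}U)=\pi(U_0)$ for some $U_0\in\mathcal U$.
\end{itemize}
An \emph{interior $D$-algebra} is a pseudocompact algebra $\Lambda$ with a continuous homomorphism $\OO\db D\to\Lambda$, its \emph{structure map}. Tensor products carry the diagonal structure. All our isomorphisms are topological.

\begin{lemma}\label{lemma test}
Let $\Lambda=\varprojlim_M\Lambda_M$ be the limit of a surjective system of $\OO$-algebras that are finitely generated as $\OO$-modules, with compatible actions of a group $X$. Assume that $\Lambda/J(\Lambda)$ is finite-dimensional. Then the following hold for small $M$.
\begin{enumerate}
\item The algebras $\Lambda^X$ and $\Lambda_M^X$ have the same image in $\Lambda/J(\Lambda)$.
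\item An idempotent of $\Lambda^X$ is primitive if and only if its image in $\Lambda_M^X$ is. Two idempotents of $\Lambda^X$ are conjugate if and only if their images in $\Lambda_M^X$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Lambda\to\Lambda/J(\Lambda)$ factors through $\Lambda_M$ for small $M$. Part 1 is (LC), applied to the preimages of the $\Lambda_M^X$ in $\Lambda$. The inverse of a fixed unit is fixed, so the maps from $\Lambda^X$ and $\Lambda_M^X$ onto their common image have kernels contained in the radicals. This gives part 2.
\end{proof}

\subsection{Blocks and the Brauer homomorphism}

We identify a block with its idempotent, and blocks over $\OO$ with their reductions to $k$. Simple $k\db G$-modules factor through finite quotients. Two of them lie in the same block if and only if they lie in the same block of $G_M$ for small $M$ \cite[Proposition~6.4]{MS}. Given a block $b$, let $b_{[M]}$ be the block of $G_M$ containing a chosen simple module of $b$. Any two choices agree for small $M$. Note that $b_{[M]}$ is a summand of $b_M$, possibly a proper one.

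A defect group $D$ of $b$ is open in a Sylow $p$-subgroup of $G$, and $D_M$ is a defect group of $b_{[M]}$ for small $M$ \cite[Proposition~5.8 and Corollary~5.10]{FM}. By compactness, the latter property determines $D$ up to conjugacy. It also shows that $D$ contains every normal pro-$p$ subgroup.

We need the following concrete form of the Brauer homomorphism; for the Brauer correspondence of profinite groups see \cite{FM,MS2}. Let $P\le G$ be a pro-$p$ subgroup. The truncation maps $\Br_{P_M}:(\OO G_M)^P\to kC_{G_M}(P_M)$ are compatible as $M$ varies, since the sum over a non-trivial $P$-orbit whose image is a single point maps to a multiple of $p$. By compactness, for each $N$,
\begin{equation}\label{eq centralizer}
\text{the image of $C_{G_M}(P_M)$ in $G_N$ is $C_G(P)_N$}
\end{equation}
for small $M\le N$. In the limit we therefore get a continuous algebra homomorphism
\[ \Br_P:\OO\db G^P\longrightarrow k\db{C_G(P)},\qquad \Br_P(a)_M=\Br_{P_M}(a_M). \]
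If $Q\le P$ and $\Br_P(a)_M\ne0$, then $\Br_Q(a)_M\neq0$, because the former is a truncation of the latter.

If $B=\OO\db Gb$ has defect group $D$, then $\Br_D(b)\neq0$, since $\Br_{D_M}(b_{[M]})\ne0$ for small $M$. Hence there is a primitive idempotent $i\in B^D$ with $\Br_D(i)\ne0$. We call $i$ a \emph{source idempotent}, and the interior $D$-algebra $iBi$ a \emph{source algebra} of $B$.

The next lemma is a variant of \cite[Theorem~3.1]{EM}.

\begin{lemma}\label{lemma kernel}
Suppose that $N$ acts trivially on all simple modules of the block $b$. Then $K=O^p(N)$ is a pro-$p'$ group, and $xb=b$ for all $x\in K$.
\end{lemma}

\begin{proof}
Let $M\le N$. The group $N_M$ acts unipotently on the non-zero projective module $kG_Mb_M$, so $K_M$ acts trivially on it. This forces $K_M$ to be a $p'$-group. If $\epsilon=|K_M|^{-1}\sum_{x\in K_M}x$, then the idempotent $(1-\epsilon)b_M$ vanishes modulo $\mm$, and so is zero.
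\end{proof}

\subsection{Finite groups and fusion systems}

We use the standard block theory of finite groups \cite{Linckelmann,Thevenaz}, and in particular the following results. All groups in this list are finite.
\begin{itemize}
\item[(F1)] Let $(P,e)$ be a Brauer pair of $G$ and let $Q\le P$. There is exactly one Brauer pair $(Q,f)\le(P,e)$. For every primitive idempotent $j\in(\OO G)^P$ with $\Br_P(j)e\ne0$ we have $\Br_Q(j)f=\Br_Q(j)\neq0$. The maximal Brauer pairs of a block are conjugate, and define saturated fusion systems. See \cite[\S40]{Thevenaz} and \cite[\S\S6.3, 8.5]{Linckelmann}.
\item[(F2)] If $T$ is strongly closed in a saturated fusion system $\FF$, then $\FF/T$ is saturated, and the projection induces a morphism $\FF\to\FF/T$ \cite[Corollary~2.6]{SS}. Here $\FF/T$ consists of the maps induced by morphisms between subgroups containing $T$.
\item[(F3)] A block with defect group $D$ and source algebra $A$ is nilpotent if and only if $A\cong\End_\OO(V)\otimes\OO D$ as interior $D$-algebras, for an indecomposable endopermutation $\OO D$-lattice $V$ with vertex $D$. The block then has a unique simple module, with source $k\otimes V$. Any such $V$ has rank prime to $p$, and the Brauer quotient of $\End_\OO(V)$ at $D$ is $k$. See \cite{Puig88}, \cite[Theorems~8.7.1 and~8.11.5]{Linckelmann} and \cite[\S28]{Thevenaz}.
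\item[(F4)] Let $H\unlhd G$ have $p$-power index and let $c$ be a $G$-stable block of $H$. Then $c$ is a block of $G$. If $P$ is a defect group of it, then $G=PH$, and $P\cap H$ is a defect group of $\OO Hc$. If $\OO Hc$ is nilpotent, then so is $\OO Gc$ \cite[Proposition~6.5]{KP}.
\item[(F5)] Induction from a subnormal subgroup of $p$-power index preserves indecomposability of lattices (Green's theorem, \cite[\S23]{Thevenaz}).
\end{itemize}

Given an inverse system of fusion systems $\FF_r$ on finite quotients $D_r$ of a pro-$p$ group $D=\varprojlim D_r$, the \emph{pro-fusion system} $\varprojlim\FF_r$ has the subgroups of $D$ as objects, and morphism sets $\varprojlim\Hom_{\FF_r}(Q_r,R_r)$. It is \emph{pro-saturated} if the $\FF_r$ can be chosen to be saturated \cite{SS}.

\section{Block pro-fusion systems for arbitrary profinite groups}

A \emph{Brauer pair} of $G$ is a pair $(P,e)$, where $P$ is a pro-$p$ subgroup and $e$ is a block of $k\db{C_G(P)}$. Choose a simple module $W$ in $e$, and $N$ such that $W$ is a module for $C_G(P)_N$. By \eqref{eq centralizer}, $W$ inflates to a simple module for $C_{G_M}(P_M)$ for small $M$. Let $e_{[M]}$ be its block. Inflation sends modules in one block to modules in one block, so any two choices of $W$ and $N$ give the same $e_{[M]}$ for small $M$. For $P=1$ this is our earlier notation.

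\begin{defi}
We write $(Q,f)\le(P,e)$ if $Q\le P$ and $(Q_M,f_{[M]})\le(P_M,e_{[M]})$ for small $M$. A \emph{maximal $b$-Brauer pair} is a pair $(D,e)\ge(1,b)$ in which $D$ is a defect group of $b$.
\end{defi}

This relation is reflexive, transitive and $G$-invariant. We will see that on subgroups open in a Sylow $p$-subgroup it is given by the Brauer homomorphism, exactly as in (F1). The reason is the next lemma, whose idea appears in the proof of \cite[Proposition~7.3]{EFM}.

\begin{lemma}\label{lemma central}
Let $P$ be a pro-$p$ subgroup such that $P\cap N$ is a Sylow $p$-subgroup of $N$, and let $M\le N$ satisfy \eqref{eq centralizer}. Then the blocks of the three groups $C_G(P)_N$, $C_{G_M}(P_M)$ and $C_G(P)$ induce the same partition of the simple $kC_G(P)_N$-modules. In particular, the image in $kC_G(P)_N$ of a block of $C_G(P)$ is a block or zero.
\end{lemma}

\begin{proof}
Let $M'\le N$ be any open normal subgroup of $G$. A $p$-element of $C_{N_{M'}}(P_{M'})$ centralizes the Sylow $p$-subgroup $(P\cap N)_{M'}$ of $N_{M'}$, and so belongs to it. It is therefore central in $C_{G_{M'}}(P_{M'})$. Consequently the kernels of
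\[ C_{G_M}(P_M)\twoheadrightarrow C_G(P)_N\qquad\text{and}\qquad C_G(P)_{M'}\twoheadrightarrow C_G(P)_N \]
are direct products of a central $p$-group and a $p'$-group. Modulo a subgroup of either kind, a block maps to a block or to zero \cite[Chapter~5, Theorems~8.8 and~8.11]{NT}. As $M'$ was arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop subpairs}
Let $(P,e)$ be a Brauer pair, let $i\in\OO\db G^P$ be a primitive idempotent with $\Br_P(i)e\ne0$, and let $Q\le P$.
\begin{enumerate}
\item We have $\Br_Q(i)\ne0$, and $(Q,f)\le(P,e)$ for every block $f$ with $\Br_Q(i)f\ne0$.
\item If $Q$ is open in a Sylow $p$-subgroup of $G$, then there is exactly one pair $(Q,f)\le(P,e)$. It is characterized by $\Br_Q(i)f=\Br_Q(i)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have already seen that $\Br_P(i)\neq0$ implies $\Br_Q(i)\ne0$. Choose simple modules $W$ in $e$ and $W'$ in $f$ with $\Br_P(i)W\ne0$ and $\Br_Q(i)W'\ne0$, and choose $N$ such that both are defined modulo $N$. By (LC), the algebras $\OO\db G^P$ and $(\OO G_M)^P$ have the same image in $kG_N$ for small $M$. The image of $i$ is primitive there, so it lifts to a primitive idempotent $j\in(\OO G_M)^P$. Now $\Br_{P_M}(j)$ acts on $W$ as $\Br_P(i)$ does, and $\Br_{Q_M}(j)$ acts on $W'$ as $\Br_Q(i)$ does. Hence $\Br_{P_M}(j)e_{[M]}\ne0$ and $\Br_{Q_M}(j)f_{[M]}\ne0$, and part 1 follows from (F1).

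If $(Q,f)$ and $(Q,f')$ both lie below $(P,e)$, then $f_{[M]}=f'_{[M]}$ for small $M$. In part 2 we can choose $N$ such that $Q\cap N$ is Sylow in $N$ and both $f_N$ and $f'_N$ are non-zero. Lemma~\ref{lemma central} then gives $f=f'$.
\end{proof}

\begin{prop}
Every block $b$ has a maximal $b$-Brauer pair, and any two are conjugate.
\end{prop}

\begin{proof}
Take a source idempotent $i$ and a block $e$ with $\Br_D(i)e\ne0$. Then $(1,b)\le(D,e)$ by Proposition~\ref{prop subpairs}. Since defect groups are conjugate, it remains to consider a second maximal pair of the form $(D,e')$. Choose $N$ such that $D\cap N$ is Sylow in $N$, and such that $e$ and $e'$ contain simple $kC_G(D)_N$-modules $W$ and $W'$. For small $M$, some $g\in G$ conjugates $(D_M,e_{[M]})$ to $(D_M,e'_{[M]})$. As $D$ is Sylow in $DM$, we may take $g\in N_G(D)$. Lemma~\ref{lemma central}, applied to ${}^gW$ and $W'$, gives ${}^ge=e'$.
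\end{proof}

\begin{defi}
Let $(D,e)$ be a maximal $b$-Brauer pair. For $Q\le D$, choose $(Q,f)\le(D,e)$ and put
\[ \Omega(Q)=\{g\in G:\ {}^g(Q,f)\le(D,e)\}. \]
The category $\FF=\FF_{(D,e)}(G,b)$ has the subgroups of $D$ as objects. Its morphisms $Q\to R$ are the conjugations by those $g\in\Omega(Q)$ for which ${}^gQ\le R$.
\end{defi}

Any two choices of $f$ have the same $f_{[M]}$ for small $M$, so $\Omega(Q)$ does not depend on $f$. It follows that $\FF$ is a category and that $\Omega(R)\subseteq\Omega(Q)$ for $Q\le R$.

\begin{notation}
For small $M$, the pair $(D_M,e_{[M]})$ is a maximal $b_{[M]}$-Brauer pair. We write $\FF_{[M]}$ for its fusion system and $(Q_M,e(Q,M))$ for its subpair at $Q_M$, and put
\[ \Omega_M(Q)=\{g\in G:\ {}^g(Q_M,e(Q,M))\le(D_M,e_{[M]})\}. \]
For $X$ open in $D$, we write $(X,e(X))$ for the unique pair at $X$ below $(D,e)$. We fix a primitive idempotent $i\in\OO\db G^D$ with $\Br_D(i)e\ne0$.
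\end{notation}

Computing $e_{[M]}$ from a simple module not annihilated by $\Br_D(i)$, we see that
\begin{equation}\label{eq source}
\Br_{D_M}(i_M)\,e_{[M]}\ne0\quad\text{for small $M$.}
\end{equation}

\begin{thm}\label{thm fusion}
For small $N$ the following hold, with $T=D\cap N$.
\begin{enumerate}
\item We have $\FF/T=\FF_{[M]}/T_M$ for small $M\le N$.
\item The fusion system $\FF_{[N]}$ is contained in $\FF/T$.
\end{enumerate}
Moreover $\FF=\varprojlim_N\FF/(D\cap N)$, and this is a pro-saturated pro-fusion system on $D$.
\end{thm}

\begin{proof}
Fix $N_0$ such that, for all $N\le N_0$, the group $D\cap N$ is Sylow in $N$, the system $\FF_{[N]}$ is defined, and \eqref{eq source} holds for $N$. Let $N\le N_0$. We will twice use the following observation. If $T\le X\le D$, $M\le N$ and $g\in\Omega_M(X)$, then we can multiply $g$ by an element of $M$ so that $Y={}^gX$ lies in $D$, because $D$ is Sylow in $DM$. Then $Y\cap N={}^gT$ is Sylow in $N$ and contained in $T$, so $T\le Y$.

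There are finitely many $X$ with $T\le X\le D$. For each of them $\Br_X(i)_N\ne0$, so $e(X)$ contains a simple $kC_G(X)_N$-module $W(X)$. For small $M$ and all such $X$, condition \eqref{eq centralizer} holds for $X$, and $W(X)$ lies in $e(X,M)$. Let $g\in G$ satisfy $Y={}^gX\le D$. Then $g\in\Omega_M(X)$ if and only if ${}^gW(X)$ and $W(Y)$ lie in the same block of $C_{G_M}(Y_M)$. Likewise $g\in\Omega(X)$ if and only if they lie in the same block of $C_G(Y)$. These conditions are equivalent by Lemma~\ref{lemma central}. Thus $\Omega_M(X)=M\Omega(X)$, which proves part 1.

For part 2, use \eqref{eq source} to choose a primitive summand $j$ of $i_N$ in $(\OO G_N)^D$ with $\Br_{D_N}(j)e_{[N]}\neq0$. For $T\le X\le D$, the non-zero idempotent $\Br_{X_N}(j)$ is a summand of $e(X,N)$. It is also a summand of $\Br_X(i)_N$, and hence of $e(X)_N$. So $e(X)_N\,e(X,N)\ne0$.

Now let $g\in\Omega_N(X)$, with $Y={}^gX\le D$. Since $Y$ is Sylow in $YN$, the Frattini argument gives $C_{G_N}(Y_N)\le N_G(Y)_N$. In particular $C_G(Y)_N$ is normal in $C_{G_N}(Y_N)$. By Lemma~\ref{lemma central} and the last paragraph, $e(Y)_N$ and $({}^ge(X))_N$ are blocks of this normal subgroup, both covered by $e(Y,N)={}^ge(X,N)$. Hence there is $h\in N_G(Y)$, centralizing $Y_N$, with $({}^{hg}e(X))_N=e(Y)_N\neq0$. Distinct blocks are orthogonal, so ${}^{hg}e(X)=e(Y)$. Thus $hg\in\Omega(X)$, and $hg$ induces the same map on $X_N$ as $g$. This proves part 2.

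Next we show that $\Omega(Q)$ is closed for every $Q\le D$. Let $n\in N_0$ with ${}^nQ\le D$. The idempotents ${}^n\Br_Q(i)$ and $\Br_{{}^nQ}(i)$ have the same non-zero image modulo $N_0$. Their product is therefore non-zero, and some block $f$ of $C_G({}^nQ)$ annihilates neither. By Proposition~\ref{prop subpairs}, both $(Q,{}^{n^{-1}}f)$ and $({}^nQ,f)$ lie below $(D,e)$, so $n\in\Omega(Q)$. Applying this to ${}^gQ$ for $g\in\Omega(Q)$, we obtain
\[ \Omega(Q)=N_0\Omega(Q)\cap\{g\in G:\ {}^gQ\le D\}, \]
and the right-hand side is closed.

By part 1 and (F2), the $\FF/(D\cap N)$ with $N\le N_0$ are saturated. They form an inverse system, because any two of them are quotients of a common $\FF_{[M]}$. A morphism of $\FF$ induces a morphism of $\FF_{[M]}$ for small $M$, and hence of every $\FF/(D\cap N)$, by (F2). Conversely, let $\varphi=(\varphi_N):Q\to R$ be a morphism of the limit. The set of $g\in\Omega(Q)$ that induce $\varphi_N$ on $Q_N$ is closed. It is non-empty, since it contains an element of $\Omega(Q(D\cap N))$. These sets decrease with $N$, so they have a common element, and this element induces $\varphi$.
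\end{proof}

\begin{remark}
Suppose that $G$ is countably based, with a cofinal chain $(N_r)$. The blocks $e_{[N_r]}$ contain inflations of one simple module, so they form a maximal Brauer pair in the sense of \cite[Definitions~3.4 and~3.6]{EFM}. By part 1 above and \cite[Theorem~3.9]{EFM}, the pro-fusion system constructed there is $\FF$. Part 2 extends \cite[Proposition~3.12]{EFM}, and its Frattini argument is adapted from \cite[Lemma~3.1]{EFM}.
\end{remark}

\section{Nilpotent blocks}

\begin{defi}
A block $b$ of $G$ is \emph{nilpotent} if $\FF_{(D,e)}(G,b)=\FF_D(D)$, that is, if every morphism is conjugation by an element of $D$.
\end{defi}

\begin{prop}\label{prop nilpotent}
The block $b$ is nilpotent if and only if $b_{[M]}$ is nilpotent for small $M$. In that case $b$ has a unique simple module.
\end{prop}

\begin{proof}
If $b$ is nilpotent, apply part 2 of Theorem~\ref{thm fusion}. Conversely, if the $b_{[M]}$ are nilpotent, then part 1 gives $\FF=\varprojlim\FF_{D_N}(D_N)$, which is $\FF_D(D)$ by compactness. Any two simple modules of $b$ lie in $b_{[M]}$ for small $M$, so the last claim follows from (F3).
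\end{proof}

For the rest of this section let $B=\OO\db Gb$ have defect group $D$ and source algebra $A=iBi$. If $B$ has a unique simple module, then for small $M$ we have $b_M=b_{[M]}$, and $i_M$ is primitive in $B_M^D$ by Lemma~\ref{lemma test}. So in that case $A_M$ is a source algebra of $b_{[M]}$ for small $M$.

For a lattice $V$ we write $S=\End_\OO(V)$ and $S^*=\End_\OO(V^*)$. Cancelling $S$ by tensoring with $S^*$ is a standard device in the finite theory \cite{Puig88,KP}. Here it spares us from choosing compatible isomorphisms in the finite quotients.

\begin{lemma}\label{lemma corner}
Let $b$ be nilpotent. There are an indecomposable endopermutation lattice $V$ of full vertex for a finite quotient of $D$, and a primitive idempotent $j\in(S^*\otimes A)^D$, such that for small $M$:
\begin{enumerate}
\item $A_M\cong S\otimes\OO D_M$ as interior $D$-algebras, and
\item the structure map $\OO D_M\to j_M(S^*\otimes A_M)j_M$ is bijective.
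\end{enumerate}
Consequently the structure map $\OO\db D\to j(S^*\otimes A)j$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $W$ be the simple $B$-module. Fix $N$ such that $A_M$ is a source algebra of a nilpotent block with defect group $D_M$ for all $M\le N$. By (F3) we can write $A_N\cong\End_\OO(V)\otimes\OO D_N$. For $M\le N$ write similarly $A_M\cong\End_\OO(V')\otimes\OO D_M$. Both $V$ and $V'$ have rank $\dim iW$.

The augmentation of $\OO D_N$ gives a homomorphism of interior $D$-algebras $A_M\to A_N\to\End_\OO(V)$. Thus $V$ is an $A_M$-lattice of the same rank as $V'$, so $V\cong V'\otimes\lambda$ for a character $\lambda:D_M\to\OO^\times$. The automorphism $x\mapsto\lambda(x)x$ of $\OO D_M$ now gives an isomorphism of interior algebras $\End_\OO(V')\otimes\OO D_M\cong S\otimes\OO D_M$. This proves part 1.

Put $\Lambda=S^*\otimes A$. Call an idempotent of $\Lambda_M^D$ \emph{local} if its image in the Brauer quotient at $D_M$ is non-zero. The Brauer construction commutes with tensor products of permutation algebras, so by part 1 this quotient is the local ring $kZ(D_M)$. Hence $\Lambda_M^D$ has exactly one conjugacy class of local primitive idempotents. Since $V$ has rank prime to $p$, the lattice $V^*\otimes V$ has a trivial summand of rank one. Let $\epsilon\in(S^*\otimes S)^D$ be a projection onto it. The corner of $S^*\otimes S\otimes\OO D_M$ at $\epsilon\otimes1$ is the interior algebra $\OO D_M$, so $\epsilon\otimes1$ belongs to that class.

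Choose a primitive idempotent $j\in\Lambda^D$ such that $j_N$ is local. For $M\le N$, the map $\Lambda_M^D\to\Lambda_N^D$ induces a map of Brauer quotients, so $j_M$ is local. For small $M$ it is also primitive, by Lemma~\ref{lemma test}. It is therefore conjugate to $\epsilon\otimes1$, and part 2 follows. The last claim follows by taking the inverse limit of the structure maps.
\end{proof}

\begin{thm}\label{thm puig}
The block $B$ is nilpotent if and only if $A\cong\End_\OO(V)\otimes\OO\db D$ as interior $D$-algebras, for an indecomposable endopermutation lattice $V$ of full vertex for a finite quotient of $D$. In that case $B\cong\Mat_n(\OO\db D)$, where $n$ is the dimension of the simple $B$-module.
\end{thm}

\begin{proof}
Let $B$ be nilpotent, and take $V$, $j$ and $\epsilon$ as above, regarding $\epsilon$ as an element of $S\otimes S^*$. In $\Lambda'=S\otimes S^*\otimes A$, the $D$-fixed idempotents $1\otimes j$ and $\epsilon\otimes1$ have corners $S\otimes\OO\db D$ and $A$, respectively. Modulo a small $M$, both corners are isomorphic to the source algebra $A_M$. Hence both idempotents become primitive and local in $(\Lambda'_M)^D$. The Brauer quotient of $\Lambda'_M$ at $D_M$ is again $kZ(D_M)$, so they become conjugate. By Lemma~\ref{lemma test} they are conjugate in $(\Lambda')^D$, and therefore $A\cong S\otimes\OO\db D$.

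As $B$ has a unique simple module, $B\cong\Mat_n(lBl)$ for any primitive idempotent $l\in B$. Taking $l\in A$ gives $lBl=lAl\cong\OO\db D$.

Conversely, suppose that $A\cong S\otimes\OO\db D$. Choose $e$ with $\Br_D(i)e\neq0$. By \eqref{eq source}, for small $M$ the idempotent $i_M$ has a source idempotent of $b_{[M]}$ as a summand. Thus $i$ annihilates no simple $B$-module. Since $A$ has a unique simple module, so does $B$, and $A_M$ is a source algebra of $b_{[M]}$ for small $M$. Once $D\cap M$ acts trivially on $V$, the algebra $A_M$ is a quotient of $S\otimes\OO D_M$, say $S\otimes(\OO D_M/I)$. But $A_M$ is a non-zero free left $\OO D_M$-module, and $S$ has rank prime to $p$. So $\OO D_M/I$ has rank at least $|D_M|$, and $I=0$. By (F3) and Proposition~\ref{prop nilpotent}, $B$ is nilpotent.
\end{proof}

\section{Extensions of nilpotent blocks}

If $\alpha$ is a $2$-cocycle of a finite quotient of a profinite group $L$, we write $\OO_\alpha\db L$ for the inverse limit of the twisted group algebras of the finite quotients on which $\alpha$ is defined.

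As in the finite case \cite{KP,PZ}, we find the group $L$ among the units of a corner algebra, using Coleman's lemma \cite{Coleman} and stable elements in cohomology. The new difficulty is that $G/H$ is infinite. We deal with it by embedding a whole open subgroup of $G$ in the corner, after which only a finite extension remains to be constructed. We use the following fact \cite[Chapter~XII, Theorem~10.1]{CE}.
\begin{itemize}
\item[(CE)] Let $F$ be a finite group with Sylow $p$-subgroup $F_p$, and let $Z$ be a $\Z_{(p)}F$-module. For $r\geq1$, restriction $H^r(F,Z)\to H^r(F_p,Z)$ is injective, and its image consists of the stable classes.
\end{itemize}

\begin{thm}\label{thm KP}
Let $H$ be a closed normal subgroup of $G$, and let $c$ be a $G$-stable nilpotent block of $\OO\db H$ whose simple module has dimension $n$. Let $G_1/H$ be a Sylow $p$-subgroup of $G/H$.
\begin{enumerate}
\item The idempotent $c$ is a nilpotent block of $G_1$. If $P$ is a defect group of it, then $Q=P\cap H$ is a defect group of $\OO\db Hc$.
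\item There is a profinite group $L$ with Sylow $p$-subgroup $P$, such that $Q\unlhd L$ and $L/Q\cong G/H$, and there is a $k^\times$-valued $2$-cocycle $\alpha$ of a finite quotient of $G/H$, such that
\[ \OO\db Gc\cong\Mat_n(\OO_\alpha\db L). \]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: reduction, and proof of part 1.}
Choose $N$ such that $N\cap H$ acts trivially on the simple module of $c$. By Lemma~\ref{lemma kernel}, $K=O^p(N\cap H)$ is a normal pro-$p'$ subgroup of $G$, and $\OO\db Gc$ maps isomorphically onto a direct factor of $\OO\db{G/K}$. Factoring out $K$ changes neither defect groups nor nilpotency in the finite quotients. We may therefore assume that $N\cap H$ is a pro-$p$ group. Then $G_1\cap N$ is a pro-$p$ group, and it is Sylow in $N$. These properties persist if we shrink $N$.

By (F4) and Proposition~\ref{prop nilpotent}, $c$ is a nilpotent block of $G_1$ and $G_1=PH$. Also $P$ contains the normal pro-$p$ subgroup $G_1\cap N$ of $G_1$. Put
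\[ Y=PN,\qquad R=QN,\qquad F=G/HN. \]
Then $P$ is Sylow in $Y$. We have $[N,H]\le N\cap H\le Q$, so $Q$ and $R$ are normal in $Y$. From $P\cap HN=Q(G_1\cap N)$ we get $Y\cap HN=R$, and then
\begin{equation}\label{eq intersection}
Y\cap HM=QM\quad\text{for all $M\le N$.}
\end{equation}
In particular $P_M\cap H_M=Q_M$, and part 1 follows from (F4).

\emph{Step 2: a corner that contains $Y$.}
Apply Lemma~\ref{lemma corner} to $\OO\db{G_1}c$. We get a lattice $V$ for $P$ and a primitive idempotent $j\in(S^*\otimes\OO\db{G_1}c)^P$ with corner $\OO\db P$. Shrink $N$ so that $P\cap N$ acts trivially on $V$, and extend the representation on $V^*$ to $\rho:Y\to(S^*)^\times$ by letting $N$ act trivially. Put $\Sigma=S^*\otimes\OO\db Hc$. We claim that, after conjugation in $(S^*\otimes\OO\db{G_1}c)^P$, we have $j\in\Sigma^Y$.

First, a primitive idempotent of $\Sigma^P$ remains primitive in $(S^*\otimes\OO\db{G_1}c)^P$. By Lemma~\ref{lemma test} it suffices to see this for finite groups. There, $\Sigma^P$ is the endomorphism ring of $V^*\otimes\OO Hc$ as a module for $\{(x,y)\in P\times G_1:xy^{-1}\in H\}$, acting by $v\otimes a\mapsto xv\otimes xay^{-1}$. The module induced to $P\times G_1$ is $V^*\otimes\OO G_1c$, with endomorphism ring $(S^*\otimes\OO G_1c)^P$. So (F5) applies. By decomposing $1$ in $\Sigma^P$, we see that $j$ is conjugate to an element of $\Sigma^P$.

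Second, $N$ acts trivially on $\Sigma/J(\Sigma)$, since $[N,H]$ is a normal pro-$p$ subgroup of $H$. The map $[Y_M:P_M]^{-1}\operatorname{Tr}_{P_M}^{Y_M}:\Sigma_M^P\to\Sigma_M^Y$ is therefore the identity modulo $J(\Sigma_M)$. By Lemma~\ref{lemma test}, $\Sigma^P$ and $\Sigma^Y$ have the same image in $\Sigma/J(\Sigma)$. Lifting the image of $j$ to $\Sigma^Y$ proves the claim.

Now define
\[ \Gamma=j(S^*\otimes\OO\db G)j,\qquad \Gamma(g)=j(S^*\otimes\OO\db Hg)j,\qquad \sigma(x)=(\rho(x)\otimes x)j \]
for $g\in G$ and $x\in Y$. We say that the elements of $\Gamma(g)$ have \emph{degree} $gH$. The map $\sigma$ extends to a homomorphism $\OO\db Y\to\Gamma$. Comparing degrees in part 2 of Lemma~\ref{lemma corner} shows that $\sigma$ maps $\OO Q_M$ isomorphically onto $\Gamma(1)_M$ for small $M$, and hence $\OO\db Q$ isomorphically onto $\Gamma(1)=j\Sigma j$.

So $j$ is primitive in $\Sigma$. All primitive idempotents of $\Sigma$ are conjugate, as $\Sigma$ has a unique simple module. Comparing $j$ with its conjugate by $1\otimes g$ shows that each $\Gamma(g)$ contains a unit of $\Gamma$. Comparing it with a tensor product of primitive idempotents of $S^*$ and $\OO\db Hc$ shows that
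\begin{equation}\label{eq matrix}
\OO\db Gc\cong\Mat_n(\Gamma).
\end{equation}
For small $M$, the algebra $\Gamma_M$ is thus a crossed product of $\OO Q_M$ with $G_M/H_M$. By \eqref{eq intersection}, $\sigma$ maps $\OO R_M$ isomorphically onto the sum of the components with degree in $(HN)_M/H_M$. In the limit, $\sigma$ is injective on $\OO\db R$, and
\begin{equation}\label{eq free}
\Gamma=\bigoplus_g\sigma(\OO\db R)\,u_g,
\end{equation}
where $g$ runs through representatives of $F$ and the $u_g\in\Gamma(g)$ are arbitrary units. Since $Y\cap H=Q$, the map $\sigma$ also embeds $Y$ in $\Gamma^\times/\OO^\times$.

\emph{Step 3: normalizing units.}
For $g\in G$ put $Y(g)=Y\cap{}^g(YH)$; this group contains $R$. We claim that there are an element $h\in Hg$ with $h^{-1}Y(g)h\le Y$, a character $\lambda:Y(g)/N\to\OO^\times$, and a unit $u\in\Gamma(g)$, such that
\begin{equation}\label{eq unit}
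\sigma(x)\,u=\lambda(x)\,u\,\sigma(h^{-1}xh)\quad\text{for all }x\in Y(g).
\end{equation}

We first prove this modulo a small $M\le N$, dropping $M$ from the notation. Let
\[ X=\{(x,y)\in Y\times Y:\ xgy^{-1}\in Hg\}. \]
The first projection maps $X$ onto $Y(g)$ with kernel $1\times Q$. The group $X$ acts on $S^*\otimes\OO[Hg]$ by $s\otimes a\mapsto\rho(x)s\rho(y)^{-1}\otimes xay^{-1}$, and $\Gamma(g)$ is a direct summand. This summand is indecomposable, because it is free of rank one for $1\times Q$. Decomposing $Hg$ into orbits, we find $h\in Hg$ such that $\Gamma(g)$ is a summand of $\Ind_\Delta^XU$. Here
\[ \Delta=\{(x,h^{-1}xh):\ x\in Y\cap{}^hY\} \]
is the stabilizer of $h$, and $U$ is an indecomposable $\OO\Delta$-summand of $S^*$.

The subgroup $\Delta_0=\{(x,h^{-1}xh):x\in N\}$ acts trivially on $U$, and its index $|Q|\,[Y(g):N]$ in $X$ is a power of $p$. If $X_p$ is a Sylow $p$-subgroup of $X$, it follows that $X=X_p\Delta_0$ and $\Delta=(X_p\cap\Delta)\Delta_0$. Hence $U$ is indecomposable for $X_p\cap\Delta$, and the restriction of $\Ind_\Delta^XU$ to $X_p$ is $\Ind_{X_p\cap\Delta}^{X_p}U$. This is indecomposable by (F5), so $\Gamma(g)\cong\Ind_\Delta^XU$. Comparing ranks gives
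\[ |Q|=|Q|\cdot[Y(g):Y\cap{}^hY]\cdot\operatorname{rank}U. \]
Thus $Y(g)=Y\cap{}^hY$ and $U$ has rank one. A generator $u$ of $U\subseteq\Gamma(g)$ satisfies \eqref{eq unit} for some $\lambda$. It generates $\Gamma(g)$ as a right $\OO Q$-module, so it is a unit.

We return to the profinite group. For $q\in Q$ we may replace $(h,u)$ by $(hq,u\sigma(q))$. Since $Q$ is open in $H$, we can therefore take $h$ from a finite set independent of $M$. There are also only finitely many $\lambda$. So one pair $(h,\lambda)$ works for a cofinal set of $M$, and $h^{-1}Y(g)h\le Y$ because $Y$ contains $N$. For this pair, the elements of $\Gamma(g)$ that satisfy \eqref{eq unit} modulo $M$ form a downward directed family of closed submodules. Each of them maps onto $\Gamma(g)/\Gamma(g)J(\Gamma(1))\cong k$. By (LC) so does their intersection, which therefore contains a unit. The claim is proved.

\emph{Step 4: the group $L$.}
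Put $\tilde R=\sigma(R)\OO^\times$, and let $\tilde L$ be the group of units of $\Gamma$ that lie in some $\Gamma(g)$ and normalize $\tilde R$. It contains $\sigma(Y)$. It also contains the units of Step 3, since $h^{-1}Rh\le Y\cap HN=R$, and equality holds as $R$ is open. The degree thus gives an exact sequence
\begin{equation}\label{eq extension}
1\longrightarrow Z\longrightarrow\tilde L/\tilde R\longrightarrow F\longrightarrow1,\qquad Z\cong(\tilde L\cap\Gamma(1))/\sigma(Q)\OO^\times.
\end{equation}

To compute $Z$, identify $\OO\db R$ with its image under $\sigma$, and let $w\in\tilde L\cap\Gamma(1)$. Conjugation by $w$ preserves the augmentation of $\OO\db R$. So $w$ normalizes $R$, and also $Q=R\cap\OO\db Q$. We now follow Coleman. Let $x\in Q$ act on the set $Q$ by $q\mapsto({}^wx)qx^{-1}$. The induced linear action fixes $w$, and the augmentation of $w$ is a unit, so each $Q_M$ has a fixed point. By compactness there is a fixed point $q\in Q$, and then $q^{-1}w$ lies in the group $C$ of central units of $\OO\db Q$.

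An element $z\in C$ normalizes $\tilde R$ if and only if $z\cdot{}^x(z^{-1})\in Z(Q)\OO^\times$ for all $x\in R$. Hence $Z\cong(C/Z(Q)\OO^\times)^R$. By Hensel's lemma, $C/k^\times$ and $Z(Q)\OO^\times/k^\times$ are uniquely divisible by every integer prime to $p$. Therefore $Z$ is a $\Z_{(p)}F$-module.

The image of $\sigma(Y)$ in $\tilde L/\tilde R$ maps isomorphically onto the Sylow $p$-subgroup $F_p=YH/HN$ of $F$. By (CE) in degree $2$, the sequence \eqref{eq extension} splits, and we write $\tilde L/\tilde R=Z\rtimes F$. The image of $\sigma(Y)$ is then the graph of a $1$-cocycle $\delta:F_p\to Z$. For $f=gHN$, the group $F_p\cap{}^fF_p$ is the image of $Y(g)$. By \eqref{eq unit}, the graph of $\delta$ over this group is contained in a $Z$-conjugate of the graph of ${}^f\delta$. This says that the class of $\delta$ is stable. By (CE) in degree $1$, and since coboundaries extend, $\delta$ extends to a cocycle on $F$. Let $\hat L\le\tilde L$ be the preimage of its graph, and put $L=\hat L/\OO^\times$.

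The group $L$ contains $Y$ with finite index prime to $p$. It acts on its normal subgroup $R$ by continuous automorphisms, and $L/R\cong F$. So $L$ is a profinite group with open subgroup $R$ and Sylow $p$-subgroup $P$. The degree map $L\to G/H$ is continuous and surjective, with kernel $Q$.

\emph{Step 5: the cocycle.}
Every element of $\tilde L$ has the form $uw$, with $u$ as in Step 3 and $w\in\tilde L\cap\Gamma(1)$. Here $w$ normalizes $\sigma(R)$, and $u$ normalizes $\sigma(N)$ because $\lambda$ is trivial on $N$. The intersection of the $\hat L$-conjugates of $\sigma(R)$ is therefore $\sigma(L_0)$ for an open normal subgroup $L_0$ of $L$ with $N\le L_0\le R$.

The group $\hat L/\sigma(L_0)$ is a central extension of the finite group $L/L_0$ by $k^\times\times(1+\mm)$, and it splits over $Y/L_0$. By (CE), the component of its class in $H^2(L/L_0,1+\mm)$ vanishes. Since $R/L_0$ is a normal $p$-subgroup and $k^\times$ is uniquely $p$-divisible, the other component is inflated from a normalized cocycle $\alpha$ of $F$ with values in $k^\times$.

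We obtain a section $L\to\hat L$ with cocycle $\alpha$ that agrees with $\sigma$ on $L_0$, and hence a continuous algebra homomorphism $\OO_\alpha\db L\to\Gamma$. By \eqref{eq free}, it takes a transversal of $L_0$ in $L$ to a basis of $\Gamma$ over $\OO\db{L_0}$. It is therefore an isomorphism, and \eqref{eq matrix} completes the proof.
\end{proof}

For finite groups the following corollary is due to K\"ulshammer \cite{Kuelshammer}. Virtually pro-$p$ groups are treated in \cite[Section~4]{EM}.

\begin{corollary}\label{cor normal}
Let $(D,e)$ be a maximal $b$-Brauer pair with $D\unlhd G$, and put $E=N_G(D,e)/DC_G(D)$. Then $E$ is a pro-$p'$ group, and $\OO\db Gb$ is a matrix algebra over $\OO_\alpha\db{D\rtimes E}$ for a $k^\times$-valued $2$-cocycle $\alpha$ of a finite quotient of $E$.
\end{corollary}

\begin{proof}
Put $H=DC_G(D)$. For $H\le X\le G$, every central idempotent of $\OO\db X$ lies in $\OO\db{C_G(D)}$, because the corresponding statement holds in all finite quotients. The stabilizer $G'=N_G(D,e)$ is open, since a small $N$ fixes any given simple $k\db{C_G(D)}$-module. So $b$ is the sum of the finitely many conjugates of $e$, and $\OO\db Gb$ is a matrix algebra over $\OO\db{G'}e$.

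Moreover $e$ is a block of every $X$ with $H\le X\le G'$. A defect group $P$ of it contains $D$ and satisfies $\Br_P(b)\ne0$. By Proposition~\ref{prop subpairs} there is a pair $(P,f)\ge(1,b)$, so $P_M\le D_M$ for small $M$, and $P=D$. In particular $e$ is a nilpotent block of $H$. Theorem~\ref{thm KP}, applied to $H\unlhd G'$, gives a group $L$ with normal Sylow $p$-subgroup $D$ and quotient $E$. By the Schur--Zassenhaus theorem, $L\cong D\rtimes E$.
\end{proof}

\section{Blocks of dihedral defect}

In this section $p=2$ and $D_{2^\infty}=\Z_2\rtimes\{\pm1\}$. We need three known results.
\begin{itemize}
\item[(D1)] The only pro-saturated pro-fusion system on $D_{2^\infty}$ is the trivial one \cite[Proposition~5.1]{EFM}.
\item[(D2)] Every block of a finite group with Klein four defect group has a simple module with trivial source \cite{CEKL}.
\item[(D3)] An element of the Dade group over $k$ of a finite dihedral $2$-group is zero if its deflation--restriction to every Klein four section is zero.
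\end{itemize}
For (D3), recall that the Dade group of $C_2$ is zero, that an element vanishing on all elementary abelian sections is torsion (a theorem of Puig, see \cite[\S1]{BT}), and that the Dade group of a dihedral $2$-group is torsion-free \cite[\S10]{CT}. The use of small sections to study sources in nilpotent blocks also appears in \cite{Salminen}.

\begin{thm}\label{thm dihedral}
Let $B$ be a block of $\OO\db G$ with defect group $D\cong D_{2^\infty}$, and let $A$ be a source algebra of $B$. Then the structure map $\OO\db D\to A$ is an isomorphism.
\end{thm}

\begin{proof}
By Theorem~\ref{thm fusion} and (D1), $B$ is nilpotent. By Theorem~\ref{thm puig} it suffices to show that the lattice $V$ of Lemma~\ref{lemma corner} has rank one. By (F3), this means that the simple $B$-module $W$ has trivial source as a module for a finite quotient of $G$.

By Lemma~\ref{lemma kernel} we may assume that $G$ has an open normal pro-$2$ subgroup $N$. Then $N\le D$, and after shrinking $N$ we have $N\cong\Z_2$. The group $C=C_G(N)$ has centre of finite index, so its derived subgroup is finite by Schur's theorem. Its torsion elements therefore form a subgroup $K\unlhd G$, which is finite since $K\cap N=1$. The group $C/K$ is torsion-free, abelian and virtually pro-$2$, hence pro-$2$. As $G/C$ embeds in $\Z_2^\times$, the group $G/K$ is pro-$2$. Also $K\cap D=1$, since $D$ has no non-trivial finite normal subgroup.

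Pass to $G_M$ for a small $M\le N$, and drop $M$ from the notation. Now $G$ is finite, $D$ is dihedral, $G/K$ is a $2$-group, and $K\cap D=1$. The Fong--Reynolds correspondence preserves defect groups and sources, so we may assume that our block covers a $G$-stable block $c$ of $K$. By (F4), $G=K\rtimes D$ and $c$ has defect zero in $K$. Then $kKc\cong\End_k(W)$ as $D$-algebras, and $\Br_D(c)\ne0$. So the restriction of $W$ to $D$ is an endopermutation module, and it represents the class of a source of $W$ in the Dade group.

Let $X\unlhd Y\le D$, with $Y/X$ a Klein four group. By definition, the deflation--restriction of this class to $Y/X$ is represented by a module $W'$ such that $\End_k(W')$ is the Brauer quotient of $kKc$ at $X$. That is,
\[ \End_k(W')\cong kC_K(X)c',\qquad c'=\Br_X(c). \]
Thus $c'$ is a $Y/X$-stable block of defect zero of $C_K(X)$. Since $\Br_{Y/X}(c')=\Br_Y(c)\ne0$, (F4) shows that $c'$ is a block of $C_K(X)\rtimes Y/X$ with defect group $Y/X$. Its only simple module is $W'$, and as before the class of $W'$ is that of its source. By (D2) this class is zero. By (D3), $W$ has trivial source.
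\end{proof}

\section{Two examples and an open question}\label{section examples}

We first show that the openness hypothesis in part 2 of Proposition~\ref{prop subpairs} is necessary. So although Brauer pairs at all closed subgroups can be used to define the pro-fusion system, they do not have every property familiar from finite groups.

\begin{prop}
For odd $p$ there are a profinite group $G$, a maximal Brauer pair $(D,e)$ of a block of $G$, and a subgroup $Q\le D$, such that two distinct Brauer pairs at $Q$ lie below $(D,e)$.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $p$th root of unity and let $N$ be the additive group of $\Z_p[\zeta]$. Put $G=N\rtimes\langle-\zeta\rangle$, $Q=\langle\zeta\rangle$ and $D=NQ$. Then $C_G(N)=N$ and $C_G(D)=1$. For $a\in k\db G^D$ we have $a_N=\Br_N(a)_N\in k$. As $N$ is pro-$p$, the algebra $k\db G^D$ is therefore local. So $(D,1)$ is a maximal pair for the unique block of $G$, and Proposition~\ref{prop subpairs} applies with $i=1$. It gives $(Q,f)\le(D,1)$ for both blocks $f$ of $C_G(Q)=\langle-\zeta\rangle$.
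\end{proof}

Next we show that the block algebra alone does not detect nilpotency.

\begin{prop}
Let $\ell\ne p$ be a prime and let $D$ be the free pro-$p$ group of rank $\ell^2$. There is a non-nilpotent block with defect group $D$ that is isomorphic to $\Mat_\ell(\OO\db D)$.
\end{prop}

\begin{proof}
Let $\hat E$ be a non-abelian group of order $\ell^3$, with centre $Z$, and put $E=\hat E/Z$. Let $E$ permute a basis $\{d_t:t\in E\}$ of $D$ regularly, and put $G=D\rtimes\hat E$. Let $b\in\OO Z$ be the idempotent of a faithful character of $Z$, so that $\OO\hat Eb\cong\Mat_\ell(\OO)$.

The algebra $\OO\db D$ is the ring of non-commutative power series in the $d_t-1$. After a linear change of variables, it is the power series ring in elements $y_\chi$, for $\chi\in\Hom(E,\OO^\times)$, with ${}^ty_\chi=\chi(t)y_\chi$. The commutator pairing on $E$ is non-degenerate, so there are $s_\chi\in\hat E$ with ${}^t(s_\chi b)=\chi(t)s_\chi b$ for all $t$. The elements $z_\chi=y_\chi s_\chi^{-1}b$ commute with $\hat E$. Each monomial in the $z_\chi$ is the corresponding monomial in the $y_\chi$ times a unit of $\OO\hat Eb$. Hence
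\[ \OO\db Gb\cong\OO\langle\!\langle z_\chi\rangle\!\rangle\otimes\OO\hat Eb\cong\Mat_\ell(\OO\db D). \]
In particular $b$ is a block, and its defect group is the normal Sylow $p$-subgroup $D$. Since $C_G(D)=Z$, the maximal $b$-Brauer pair is $(D,b)$, and $G$ fixes it. So $\Aut_\FF(D)$ contains the non-trivial $p'$-group $E$, and $b$ is not nilpotent.
\end{proof}

This example relies on the absence of relations in $D$, which suggests the following question.

\begin{question}
Let $\OO$ have characteristic $0$, and let $B$ be a block whose defect group $D$ is $p$-adic analytic. If $B$ is Morita equivalent to $\OO\db D$, must $B$ be nilpotent?
\end{question}

\end{document}
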